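# The Relative Greedy Algorithm for Steiner Trees Beats $1+\ln 2$ but Not $\ln 4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the worst-case performance of Zelikovsky's relative greedy algorithm for the Steiner tree problem in graphs. Its approximation ratio, for large component size, was known to lie between $1.385$ and $1+\ln 2\approx1.693$, and the upper bound dates from 1996. We show that this upper bound is not tight: the unmodified algorithm has ratio below $1.606$. The proof rests on a sharp inequality that relates the optimum to the terminal spanning trees before and after a contraction. We also raise the lower bound to $1.404$, for every tie-breaking rule. In particular, the algorithm does not attain the ratio $\ln4\approx1.386$ of iterative rounding and local search, which the previous lower bound left possible.

## 1 Introduction

We study the Steiner tree problem
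$$\min\{\,c(F)\mid F\text{ is a subtree of }G\text{ with }R\subseteq V(F)\,\},$$
where $G$ is a connected graph with positive edge lengths $c$ and $R$ is a set of at least two *terminals*. We write $d$ for the distance in $G$ and $\operatorname{smt}(X)$ for the length of a shortest tree containing $X\subseteq R$. We set $\operatorname{opt}:=\operatorname{smt}(R)$.

We identify a family $\mathcal X$ of subsets of $R$ with the graph on $R$ that joins two terminals whenever they lie in a common member. Let $\operatorname{mst}(\mathcal X)$ be the least total distance of a set of terminal pairs that connects $R$ together with $\mathcal X$. This is the length of a minimum spanning tree on the terminals after contracting the members of $\mathcal X$. It is well known that $\operatorname{mst}(\emptyset)\le2\operatorname{opt}$. The *saving* of a set $Y\subseteq R$ is
$$\operatorname{save}_{\mathcal X}(Y):=\operatorname{mst}(\mathcal X)-\operatorname{mst}(\mathcal X\cup\{Y\}).$$

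Our subject is the *relative greedy algorithm* of Zelikovsky [18], with a parameter $k\ge2$. It starts from $\mathcal X_0=\emptyset$. As long as $\operatorname{mst}(\mathcal X_{i-1})>0$, it picks a set $X_i$ of at most $k$ terminals with positive saving that minimizes
$$r_i:=\frac{\operatorname{smt}(X_i)}{\operatorname{save}_{\mathcal X_{i-1}}(X_i)},$$
and it sets $\mathcal X_i:=\mathcal X_{i-1}\cup\{X_i\}$. The output is the union of shortest trees for the chosen sets. For fixed $k$, the running time is polynomial. The algorithm is often stated for full components only, which amounts to a choice of tie-breaking (Lemma 2.2). Our results hold for all such choices.

Let $\beta_k:=1+1/\lfloor\log_2k\rfloor$. Zelikovsky [18] proved a guarantee that, with the bound of Borchers and Du [1], reads $\beta_k(1+\ln2)$. Gröpl, Hougardy, Nierhoff, and Prömel [5] gave a lower bound of $1.333$ on the ratio for $k\to\infty$. Hougardy and Kirchner [8] raised it to $1.385$ and recorded the true ratio as unknown. To our knowledge, neither bound has been improved since. This leaves two natural questions. Is Zelikovsky's analysis tight? Or, at the other extreme, is the algorithm as good as the much later $(\ln4+\varepsilon)$-approximations [2, 16]?

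The classical analysis can be phrased in terms of the following notion.

**Definition 1.1.** A family $\mathcal X$ is *$r$-stable* if $\operatorname{smt}(Y)\ge r\cdot\operatorname{save}_{\mathcal X}(Y)$ for all $Y\subseteq R$ with $|Y|\le k$.

Every $r$-stable family satisfies $r\cdot\operatorname{mst}(\mathcal X)\le\beta_k\operatorname{opt}$, and the guarantee is obtained from $\int_0^1\min\{2,1/r\}\,\mathrm dr=1+\ln2$. This argument compares every iteration with the original optimum. It does not use that contractions also make the optimum cheaper.

**Our results.** We answer both questions in the negative. Our main tool strengthens the above estimate whenever the contractions have saved a substantial part of the initial spanning tree.

**Theorem 1.2.** *For every $r\in[\frac12,1]$, every $r$-stable family $\mathcal X$ satisfies*
$$(4r^2-2r+1)\operatorname{mst}(\mathcal X)+(4r-1)\operatorname{mst}(\emptyset)\le8r\,\beta_k\operatorname{opt}.$$

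For $\operatorname{mst}(\emptyset)=2\operatorname{opt}$ and $k\to\infty$, this replaces the factor $1/r$ by $2/(4r^2-2r+1)$, which is best possible for every $r\in(\frac12,1)$ (cf. Proposition 3.5). Integrating the inequality gives our upper bound.

**Theorem 1.3.** *For every $k\ge2$, the approximation ratio of the relative greedy algorithm is at most*
$$\beta_k\Bigl(1+\frac{\pi}{3\sqrt3}+\frac1{800}\Bigr)<1.606\,\beta_k .$$

We complement it with a lower bound above $\ln 4$.

**Theorem 1.4.** *There is an instance on which, for every $k\ge26$ and every tie-breaking rule, the relative greedy algorithm returns a tree of length more than $1.404\operatorname{opt}$.*

The exact ratio remains open. Our bounds narrow its range from $[1.385,1.694]$ to $[1.404,1.606]$.

**Related Work.** The first approximation ratio below $2$ for the Steiner tree problem was Zelikovsky's $11/6$ [17]. After the relative greedy algorithm, better guarantees came from different or modified algorithms:

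- $5/3+\varepsilon$ by Prömel and Steger [13],
- $1.644$ by Karpinski and Zelikovsky [10],
- $1.598$ by Hougardy and Prömel [9],
- $1.55$ by Robins and Zelikovsky [14].

Theorem 1.3 shows that the original algorithm already beats the first two of these guarantees.

Byrka, Grandoni, Rothvoß, and Sanità [2] achieved $\ln4+\varepsilon$ by iterative rounding, and Traub and Zenklusen [16] matched this by local search. Very recently, Hajiaghayi and Hajiaghayi [7] went below $\ln4$, and Li, Zeng, Zhang, and Zhang [11] obtained $1.288$. The problem is NP-hard to approximate within $96/95$ [3]. Our results concern the relative greedy algorithm itself and do not improve the approximability of the problem.

The algorithm continues to be used. Paschmanns and Traub [12] employ it to bound the integrality gap of the bidirected cut relaxation. Its principle also underlies the $(1+\ln2+\varepsilon)$-approximations for weighted tree augmentation of Cohen and Nutov [4] and of Traub and Zenklusen [15].

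Our proofs use several earlier ideas. We work with the witness trees of Byrka et al. [2], and Lemma 3.2 is an exchange argument in the spirit of their bridge lemma. Routing toward the nearest terminal is related to the loss of a component [10]. Removing edges from an optimum after a contraction appears in [2] and, for Steiner forests, in the work of Gupta and Traub [6]. A related rerouting of witness links is used for local search in [7]. The new step in our upper bound is the coupling of two reconnection operations in Proposition 3.4. Our lower bound follows the general plan of [5, 8], which is to offer the algorithm a second system of components that competes with the optimal one.

## 2 Savings, Full Components, and a Lower Bound

In this section, we prove Theorem 1.4. We begin with two standard facts.

Let $\kappa(\mathcal X)$ be the number of connected components of $\mathcal X$ on $R$, and let $E_\theta$ be the set of terminal pairs at distance at most $\theta$. Kruskal's algorithm gives
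$$\operatorname{mst}(\mathcal X)=\int_0^\infty\bigl(\kappa(E_\theta\cup\mathcal X)-1\bigr)\,\mathrm d\theta. \tag{2.1}$$

**Lemma 2.1.** *Let $Y\subseteq R$ be nonempty, and let $N_\theta(Y)$ be the number of components of $E_\theta\cup\mathcal X$ that meet $Y$. Then*
$$\operatorname{save}_{\mathcal X}(Y)=\int_0^\infty(N_\theta(Y)-1)\,\mathrm d\theta .$$
*In particular, savings do not increase when $\mathcal X$ grows, and every family $\mathcal Y$ satisfies*
$$\operatorname{mst}(\mathcal X)-\operatorname{mst}(\mathcal X\cup\mathcal Y)\le\sum_{Y\in\mathcal Y}\operatorname{save}_{\mathcal X}(Y).$$

*Proof.* Adding $Y$ merges $N_\theta(Y)$ components into one, so the formula follows from (2.1). The number $N_\theta(Y)$ does not increase when $\mathcal X$ grows. The last claim follows by adding the members of $\mathcal Y$ one at a time. ∎

A *full component* is a subtree $K$ of $G$ with at least one edge whose terminals are exactly its leaves. Its saving is the saving of its terminal set. Its *ratio* is $c(K)$ divided by its saving, or $\infty$ if the saving is zero.

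**Lemma 2.2.** *In every iteration, let $r^*$ be the least ratio of a full component with at most $k$ terminals. Then $r_i=r^*$, and every shortest tree for $X_i$ is an edge-disjoint union of such components of ratio $r^*$.*

*Proof.* The terminal set of a best full component is a candidate for $X_i$, so $r_i\le r^*$. A shortest tree for $X_i$ has all its leaves in $X_i$. Splitting it at its terminals therefore gives full components $K_1,\dots,K_p$ with at most $k$ terminals each. Their terminal sets connect $X_i$, so Lemma 2.1 yields
$$\operatorname{save}_{\mathcal X_{i-1}}(X_i)\le\sum_j\operatorname{save}_{\mathcal X_{i-1}}(K_j)\le\sum_j\frac{c(K_j)}{r^*}=\frac{\operatorname{smt}(X_i)}{r^*}.$$
Thus $r_i\ge r^*$, and equality holds throughout. ∎

We now describe the instance. Let $n:=16000$. There are a terminal $t_0$ and $25$ identical *rows*. Each row consists of a path $v_0,\dots,v_{n-1}$ of non-terminals with edges of length $4$, and of one *gadget* for each *column* $i\in\{0,\dots,n-1\}$. The gadget has a non-terminal $u_i$ and two terminals $a_i,b_i$, attached as follows.

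```
 ... --4-- v_i --4-- v_{i+1} --4-- ...
            | 9
           u_i
       13 /   \ 13
        a_i   b_i
```

In every row, each terminal $a_i$ is joined to $t_0$ by a *root edge* of length $48$.

For $j\in\{1,\dots,8\}$, let $\Pi_j$ be the set of integers whose residue modulo $8$ is among the first $j$ entries of $(0,4,2,6,1,3,5,7)$. The *rank* of column $i$ is the least $j$ with $i\in\Pi_j$. We define
$$\tau_1:=\frac{37}{50},\qquad \tau_j:=\frac{35+32/j}{74}\quad(2\le j\le8).$$
We choose pairwise distinct rationals $\gamma_i$ with $\tau_j-10^{-5}<\gamma_i<\tau_j$, where $j$ is the rank of $i$.

Finally, each column $i$ receives a *star*. Let $S_i$ consist of $t_0$ and the $25$ copies of $a_i$. The star has a new non-terminal center, joined to every terminal of $S_i$ by an edge of length
$$\lambda_i:=\tfrac{25}{26}\cdot48\,\gamma_i .$$
Since $\gamma_i>0.52$, we have $\lambda_i\ge24$.

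The two terminals of a gadget are at distance $26$, and all other pairs of terminals are at distance at least $48$. Every full component lies in a row, lies in a star, or is a root edge. Taking all rows and one root edge for each of them shows that
$$\operatorname{opt}\le25\,(39n+44). \tag{2.2}$$

Suppose that $\mathcal X$ consists of some of the sets $S_i$. We call the corresponding columns and their gadgets *closed*, and all others *open*. Let $Z$ consist of $t_0$ and the $a$-terminals of the closed gadgets. The components of $E_\theta\cup\mathcal X$ are as follows.

- For $\theta<26$, they are $Z$ and singletons.
- For $26\le\theta<48$, each open gadget forms one component, and the remaining terminals form another.
- For $\theta\ge48$, there is only one component.

The next lemma shows that the rows remain unattractive as long as the open columns are spread evenly.

**Lemma 2.3.** *If all open columns lie in $\Pi_j$, then every full component in a row has ratio at least $\tau_j$. If no column is open, then every full component in a row that meets at least two gadgets has ratio greater than $1$.*

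*Proof.* A full component within one gadget has length $26$ and saving $26$. Let $K$ meet at least two gadgets, and let $\Delta$ be the difference between their largest and smallest column. Fix a terminal $t$ of $K$. Choose it in $Z$ if possible, and otherwise in a closed gadget if possible. Call its gadget the *base*.

By Lemma 2.1, the saving of $K$ is $26$ for each of its terminals outside $Z\cup\{t\}$, plus $22$ for each open gadget other than the base that it meets. The length of $K$ is $4\Delta$ plus a contribution from each gadget that it meets. These contributions are as follows.

| gadget | saving, length with one terminal | saving, length with both terminals |
|---|---|---|
| base | $0,\ 22$ | $26,\ 35$ |
| other open gadget | $48,\ 22$ | $74,\ 35$ |
| other closed gadget | at most $26,\ 22$ | $26,\ 35$ |

Suppose that, apart from the base, $K$ meets $p$ open and $p'$ closed gadgets. For $r\in[\frac12,1]$, the table gives
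$$r\operatorname{save}_{\mathcal X}(K)-c(K)\le(26r-35)+p\,(74r-35)+p'\,(26r-22)-4\Delta. \tag{2.3}$$
For $r=\tau_j\le0.74$, the term with $p'$ is nonpositive. If also $p=0$, the right-hand side is negative. For the first claim, we may thus assume that $p\ge1$.

Let $j\ge2$ and $r=\tau_j$. Then $r\le51/74$, so (2.3) is less than $-17+4(8p/j-\Delta)$. It suffices to show that $8p/j-\Delta\le4$. Let $g$ be the least distance between two members of $\Pi_j$. We have $g=4$ for $j=2$, $g=2$ for $j\in\{3,4\}$, and $g=1$ for $j\ge5$. In all cases, $g\le8/j$ and $g(j-1)\ge4$. Write $p-1=\alpha j+\delta$ with integers $\alpha\geq 0$ and $0\le\delta\le j-1$. By periodicity, any $p$ members of $\Pi_j$ span a distance of at least $8\alpha+g\delta$. Hence
$$\frac{8p}j-\Delta\le\frac{8(\delta+1)}j-g\delta\le8-g(j-1)\le4 .$$

Let $j=1$ and $r=0.74$. Then (2.3) is at most $-15.76+19.76\,p-4\Delta$. For $p=1$, we have $\Delta\ge1$, so this is at most $0$. For $p\ge2$, we have $\Delta\ge8(p-1)$, so it is negative.

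If no column is open, take $r=1$. Then $p=0$ and $\Delta\ge p'$, so (2.3) is at most $-9$. ∎

This determines the choices of the algorithm.

**Lemma 2.4.** *Let $k\ge26$. The algorithm first picks all sets $S_i$, in increasing order of $\gamma_i$. It then picks the terminal pair of every gadget.*

*Proof.* Suppose that only sets $S_i$ have been picked so far and that some column is open. Let $j$ be the largest rank of an open column. By Lemma 2.3, full components in rows have ratio at least $\tau_j$. Root edges have ratio at least $1$, and full components in closed stars save nothing.

A full component with $p$ leaves in the star of an open column $i$ has ratio
$$\frac{p\lambda_i}{48(p-1)}\ge\gamma_i,$$
with equality only for $p=26$. An open column of rank $j$ has $\gamma_i<\tau_j$. The unique best full component is therefore the entire star of the open column with the least $\gamma_i$. By Lemma 2.2, the algorithm picks $S_i$ and this star.

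Once all columns are closed, stars and root edges save nothing. Full components that meet two gadgets of a row have ratio greater than $1$, and this persists because savings do not increase. The path between the terminals of a gadget has ratio $1$ until it is picked. These paths are vertex-disjoint, so Lemma 2.2 implies that the algorithm picks them one at a time. ∎

*Proof of Theorem 1.4.* By Lemma 2.4, the output consists of all stars and of the paths between the terminals of each gadget. This is a tree whose leaves are terminals, and its length is $25\sum_i(48\gamma_i+26)$. Each rank occurs $n/8$ times, and
$$\sum_{j=1}^8\tau_j=\frac{37}{50}+\frac1{74}\Bigl(245+32\cdot\frac{481}{280}\Bigr)>4.79366 .$$
The length of the output thus exceeds
$$25n\,(6\cdot4.79366-48\cdot10^{-5}+26)>25n\cdot54.761 .$$
For $n=16000$, we have $54.761\,n>1.404\,(39n+44)$. The claim follows with (2.2). ∎

## 3 $r$-Stability

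In this section, we prove Theorems 1.2 and 1.3. We use the following result of Borchers and Du [1]: for every $X\subseteq R$, there is a family of subsets of $X$, each of size at most $k$, that connects $X$ and whose $\operatorname{smt}$-values sum to at most $\beta_k\operatorname{smt}(X)$.

Our starting point is that stability can be tested against a mixture of Steiner trees and terminal pairs, where the pairs come at a discount. For a set $Q$ of terminal pairs, $d(Q)$ denotes the sum of their distances.

**Lemma 3.1.** *Let $\mathcal X$ be $r$-stable. Let $\mathcal Y$ be a family and $Q$ a set of terminal pairs such that $\mathcal X\cup\mathcal Y\cup Q$ connects $R$. Then*
$$r\operatorname{mst}(\mathcal X)\le\beta_k\sum_{Y\in\mathcal Y}\operatorname{smt}(Y)+r\,d(Q).$$

*Proof.* Replace each member of $\mathcal Y$ by a family as in the result of Borchers and Du, and call the union of these families $\mathcal Y'$. Then $\operatorname{mst}(\mathcal X\cup\mathcal Y')\le d(Q)$. By Lemma 2.1 and stability,
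$$r\bigl(\operatorname{mst}(\mathcal X)-d(Q)\bigr)\le r\sum_{Y\in\mathcal Y'}\operatorname{save}_{\mathcal X}(Y)\le\sum_{Y\in\mathcal Y'}\operatorname{smt}(Y)\le\beta_k\sum_{Y\in\mathcal Y}\operatorname{smt}(Y).\qquad∎$$

We will obtain $\mathcal Y$ and $Q$ from an optimum Steiner tree. Multiply its edge lengths by $\beta_k$ and bring it into binary form. That is, move each inner terminal to a new leaf attached by an edge of length zero, split vertices of degree above three by edges of length zero, and suppress non-terminals of degree two.

The result is a tree $T$ with lengths $\ell$ in which terminals have degree one and all other vertices have degree three. We have $\ell(T)=\beta_k\operatorname{opt}$, and
$$\beta_k\operatorname{smt}(Y)\le\ell(F)\quad\text{for every subtree }F\subseteq T\text{ that contains }Y\subseteq R. \tag{3.1}$$

Root $T$ at a terminal $t_0$. For a terminal $v$, let $h(v):=0$ and $t(v):=v$. Every non-terminal $v$ has two children. Proceeding bottom-up, choose a child $v'$ that minimizes $\ell(vv')+h(v')$, call the edge $vv'$ *short*, and set
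$$h(v):=\ell(vv')+h(v'),\qquad t(v):=t(v').$$
All other edges, including the edge at $t_0$, are *long*.

Let $U$ consist of $t_0$ and the non-terminals. Each $u\in U$ has exactly one long edge $e_u=uu^+$ to a child. Let $P_u$ be the path that starts with $e_u$ and follows short edges down to $t(u^+)$. We write $L_u:=\ell(P_u)$ and $L(U'):=\sum_{u\in U'}L_u$. The paths $P_u$ partition the edges of $T$, so
$$L(U)=\ell(T),\qquad\text{and}\qquad L_u\ge h(u)\quad\text{for all }u\in U. \tag{3.2}$$

The *witness pair* of $u$ is $w_u:=\{t(u),t(u^+)\}$. Contracting all short edges turns $e_u$ into $w_u$, so the witness pairs form a spanning tree on $R$. By (3.1) and (3.2),
$$d(w_u)\le h(u)+L_u\le2L_u. \tag{3.3}$$

Fix a family $\mathcal X$ for the remainder of the argument. We first identify witness pairs that $\mathcal X$ makes redundant.

**Lemma 3.2.** *There is a partition $U=A\cup D$ such that*

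*(i) the forest $T-\{e_z\mid z\in D\}$ connects $R$ together with $\mathcal X$, and*

*(ii) $2L(D)\ge\operatorname{mst}(\emptyset)-\operatorname{mst}(\mathcal X)$.*

*Proof.* Choose $A$ with minimum $L(A)$ such that $\{w_u\mid u\in A\}$ connects $R$ together with $\mathcal X$, and let $D:=U\setminus A$. The only long edge on the path in $T$ between the ends of $w_u$ is $e_u$. This gives (i).

Let $W_\theta:=\{w_u\mid2L_u\le\theta\}$. Applying Kruskal's formula to the witness tree with weights $2L_u$, once without and once with $\mathcal X$, gives
$$2L(D)=2L(U)-2L(A)=\int_0^\infty\bigl(\kappa(W_\theta)-\kappa(W_\theta\cup\mathcal X)\bigr)\,\mathrm d\theta .$$
By (3.3), we have $W_\theta\subseteq E_\theta$. Submodularity of the graphic rank function shows that the integrand is at least $\kappa(E_\theta)-\kappa(E_\theta\cup\mathcal X)$. Now (ii) follows from (2.1). ∎

The edges $e_z$ with $z\in D$ may be very short, so deleting them need not gain much. We will instead choose between two larger deletions for each $z\in D$. This requires some terminology.

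The component of $T-\{e_z\mid z\in D\}$ that contains $t_0$ is the *root part*. For $z\in D$, the *region* $T_z$ consists of $e_z$ and the component that contains $z^+$. We call $z$ its *top*. The root part and the regions partition the edges of $T$. Within $T_z$, a non-terminal other than the top has two children if it belongs to $A$, and one child if it belongs to $D$. Let $A_z$ be the set of vertices of the first kind. The sets $A_z$ are disjoint subsets of $A$.

Let $b_z$ be the first vertex on $P_z$ after $z$ that is not in $D$. The *stem* of $z$ is the subpath from $z$ to $b_z$. It has length $L_z-h(b_z)$. The *body* of $z$ is the subtree of $T_z$ rooted at $b_z$.

If $A_z=\emptyset$, then the body is the single terminal $b_z$. Otherwise, $b_z\in A_z$, and the body consists of two *branches*. Each branch is formed by one child edge of $b_z$ and all of $T_z$ below that edge, and each contains a terminal.

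**Lemma 3.3.** *Let $B$ be a branch of $T_z$, and let $A_B$ be the set of vertices of $A$ in $B$ other than $b_z$. Then the pairs $w_u$ with $u\in A_B$ connect the terminals of $B$, and*
$$\ell(B)\ge h(b_z)+L(A_B).$$

*Proof.* The subtree $B-b_z$ contains the short child edge of each of its non-terminals, and its long edges are the edges $e_u$ with $u\in A_B$. Contracting its short edges proves the first claim.

The edges of $B$ are partitioned into the paths $P_u$ with $u\in A_B$ and one further path from $b_z$ down to a terminal. The latter has length at least $h(b_z)$. ∎

The following proposition is the core of the upper bound.

**Proposition 3.4.** *Let $x\in[0,1]$ and $r=(1+x)/2$. There are a forest $F\subseteq T$ and a set $Q$ of terminal pairs such that $F$, $Q$, and $\mathcal X$ together connect $R$, and*
$$\ell(F)+r\,d(Q)\le\ell(T)-\frac{1+x}{2+x}\,L(D)+\frac{x}{2+x}\,L(A).$$

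*Proof.* Every $z\in D$ either lies in the root part or is a non-top vertex of a unique region $T_y$. In the latter case, we call $y$ the *parent* of $z$. Then $z$ is either an inner vertex of the stem of $y$ or a vertex of the body of $y$, but not both.

We label each $z\in D$ either *cut* or *swap*. A labeling is *admissible* if every $z$ that is labeled swap and has a parent $y$ satisfies the following conditions:

(a) if $z$ is on the stem of $y$, then $y$ is labeled swap;

(b) if $z$ is in the body of $y$, then $y$ is labeled cut.

We first construct $F$ and $Q$ from an arbitrary admissible labeling. Initially, $F$ consists of the root part and all bodies, and $Q=\emptyset$. Let $H$ denote the graph on $V(T)$ formed by the current $F$, the current $Q$, and $\mathcal X$.

The initial $F$ arises from the forest in Lemma 3.2(i) by removing pendant paths whose removed vertices are non-terminals. Hence $H$ connects $R$. We maintain this property while processing the vertices $z\in D$, parents before children. Processing $z$ changes $F$ only within $T_z$.

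If $z$ is labeled cut, we do nothing. If $z$ is labeled swap, we add its stem to $F$. If moreover $A_z\ne\emptyset$, we also delete one of its two branches, chosen as follows.

Consider $H$ just before the stem of $z$ is added. We claim that $z$ is connected to a terminal in $H$. This is clear if $z$ is in the root part. If $z$ is on the stem of its parent $y$, then this stem is present by (a). It leads to $b_y$, which is a terminal or has retained a branch. If $z$ is in the body of $y$, then this body is intact by (b). This proves the claim.

Since $H$ connects $R$, it contains a path from $z$ to the body of $z$. Stop this path at its first vertex $v$ in the body. Neither the stem of $z$ nor the stem of any child of $z$ has been added yet. Thus all edges of $H$ at non-terminals of the body belong to the body, and $v$ is a terminal. Let $B$ be the branch that contains $v$. We delete the edges of $B$ from $F$ and add the pairs $w_u$ with $u\in A_B$ to $Q$.

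After this step, the terminals of $B$ are connected to each other by Lemma 3.3. They are connected to $z$ by the path just found, which uses no edge of the body. Through the stem, they are also connected to the other branch. All terminals of the body are therefore still connected to each other. Any previous path between terminals entered and left the body only at terminals, so $H$ still connects $R$.

We now account for the lengths. Let $g_z$ be the length of the edges of $T_z$ that are missing from the final $F$, minus $r$ times the total distance of the pairs added for $z$. Then
$$\ell(F)+r\,d(Q)=\ell(T)-\sum_{z\in D}g_z .$$
If $z$ is labeled cut, only its stem is missing, so
$$g_z=L_z-h(b_z). \tag{3.4}$$
If $z$ is labeled swap and $A_z\neq\emptyset$, then Lemma 3.3 and (3.3) give
$$g_z\ge h(b_z)+L(A_B)-2r\,L(A_B)=h(b_z)-x\,L(A_B).$$
By (3.2), we have $L(A_B)\le L(A_z)-L_{b_z}\le L(A_z)-h(b_z)$. Therefore,
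$$g_z\ge(1+x)\,h(b_z)-x\,L(A_z). \tag{3.5}$$
If $z$ is labeled swap and $A_z=\emptyset$, both sides of (3.5) are zero. Note that the right-hand sides of (3.4) and (3.5) do not depend on the other labels or on which branch was deleted.

It remains to choose the labeling. Let $\eta:=1/(2+x)\le1/2$. We assign labels at random, parents before children.

- A vertex without a parent is labeled swap with probability $\eta$.
- A vertex on the stem of its parent copies the label of the parent.
- A vertex in the body of its parent is labeled cut if the parent is labeled swap. Otherwise, it is labeled swap with probability $\eta/(1-\eta)\le1$.

This labeling is always admissible. By induction, every $z\in D$ is labeled swap with probability exactly $\eta$. Since $1-\eta=(1+x)\eta$, the terms with $h(b_z)$ in (3.4) and (3.5) cancel in expectation, and
$$\mathbb E[g_z]\ge(1-\eta)L_z-\eta x\,L(A_z).$$
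Summing over $z\in D$ shows that some labeling satisfies the claimed bound. ∎

We are ready to prove the inequality for stable families.

*Proof of Theorem 1.2.* Let $x=2r-1$, and take $F$ and $Q$ from Proposition 3.4. Let $\mathcal Y$ consist of the nonempty terminal sets of the components of $F$. By Lemma 3.1 and (3.1), we have $r\operatorname{mst}(\mathcal X)\le\ell(F)+r\,d(Q)$. Substituting $L(A)=\ell(T)-L(D)$ gives
$$r\operatorname{mst}(\mathcal X)\le\frac{(2+2x)\,\ell(T)-(1+2x)L(D)}{2+x}=\frac{4r\,\ell(T)-(4r-1)L(D)}{2r+1}.$$
We multiply by $2(2r+1)$ and apply Lemma 3.2(ii) to obtain
$$(4r^2+2r)\operatorname{mst}(\mathcal X)\le8r\,\beta_k\operatorname{opt}-(4r-1)\bigl(\operatorname{mst}(\emptyset)-\operatorname{mst}(\mathcal X)\bigr).$$
Rearranging completes the proof. ∎

The guarantee of the algorithm follows by integration.

*Proof of Theorem 1.3.* Write $m_i:=\operatorname{mst}(\mathcal X_i)$, $C:=\beta_k\operatorname{opt}$, and $\sigma:=2C-m_0\ge0$. Every pair of positive length in a current minimum spanning tree has ratio at most $1$, so $r_i\le1$ for all $i$. The length of the output is at most
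$$\sum_ir_i(m_{i-1}-m_i)=\int_0^1M(r)\,\mathrm dr,\qquad\text{where }M(r):=\sum_{i:\,r_i>r}(m_{i-1}-m_i).$$

We always have $M(r)\le m_0=2C-\sigma$. Now let $r=(1+x)/2$ with $x\in[0,1]$. If $i$ is the first iteration with $r_i>r$, then $\mathcal X_{i-1}$ is $r$-stable and $M(r)\le m_{i-1}$. Theorem 1.2 gives
$$M(r)\le\frac{2C+(1+2x)\sigma}{1+x+x^2}.$$
This also holds if there is no such iteration, since then $M(r)=0$.

Let $\xi:=1/20$. We use the first bound for $r\le(1+\xi)/2$ and the second one above this value. This yields
$$\int_0^1M(r)\,\mathrm dr\le C\Bigl(1+\xi+\int_\xi^1\frac{\mathrm dx}{1+x+x^2}\Bigr)-\frac\sigma2\Bigl(1+\xi-\ln\frac3{1+\xi+\xi^2}\Bigr).$$
The last bracket is positive because $3/1.0525<2.851<\mathrm e^{1.05}$. Furthermore,
$$\int_0^1\frac{\mathrm dx}{1+x+x^2}=\frac\pi{3\sqrt3},\qquad\xi-\int_0^\xi\frac{\mathrm dx}{1+x+x^2}=\int_0^\xi\frac{x+x^2}{1+x+x^2}\,\mathrm dx\le\frac{\xi^2}2=\frac1{800}.$$
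The length of the output is thus at most $C\bigl(1+\frac\pi{3\sqrt3}+\frac1{800}\bigr)<1.606\,C$. ∎

### 3.1 A Critical Family

We conclude by showing that Theorem 1.2 is sharp for $k\to\infty$.

**Proposition 3.5.** *For every $r\in(\frac12,1)$, there is a sequence of instances with families $\mathcal X$ that are $r$-stable for all $k$ and satisfy*
$$\frac{\operatorname{mst}(\emptyset)}{\operatorname{opt}}\to2\qquad\text{and}\qquad\frac{\operatorname{mst}(\mathcal X)}{\operatorname{opt}}\to\frac2{4r^2-2r+1}.$$

*Proof.* Let $x=2r-1$ and $h_j:=(1-x)^{j-1}$ for $j=1,\dots,p$, and write $S:=\sum_jh_j$. A *comb* is a path of length $1+x$ from a terminal $a$ to a non-terminal hub. For each $j$, a further terminal is attached by an edge of length $h_j$ at distance $h_j$ from $a$. We say that this terminal has *height* $h_j$ and that $a$ has height $0$. The instance consists of $n$ combs with a common hub. The only member of $\mathcal X$ is the set of all $n$ copies of $a$.

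Two terminals in the same comb are at distance twice the larger of their heights. Terminals in different combs are at distance $2(1+x)$. Hence
$$\operatorname{opt}=n(1+x+S),\qquad\operatorname{mst}(\emptyset)=2nS+2(n-1)(1+x),\qquad\operatorname{mst}(\mathcal X)=2nS .$$
Since $S\to1/x$, the claimed limits follow for $n,p\to\infty$.

To verify stability, let $\Sigma(Y)$ be the total height and $\mu(Y)$ the least height in a nonempty terminal set $Y$. By Lemma 2.1,
$$r\operatorname{save}_{\mathcal X}(Y)=(1+x)\bigl(\Sigma(Y)-\mu(Y)\bigr).$$

Suppose that $Y$ lies in one comb and has largest height $h$. Then $\operatorname{smt}(Y)=\Sigma(Y)-\mu(Y)+h$. Summing the geometric series gives $x\,\Sigma(Y)\le h$, which proves the required inequality.

Otherwise, each nonempty part $Y'$ of $Y$ in a single comb contributes $\Sigma(Y')+1+x-\mu(Y')$ to $\operatorname{smt}(Y)$. Summing the series from the top gives
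$$x\,\Sigma(Y')\le1-(1-x)\mu(Y')\le1+x-\mu(Y').$$
Thus $\operatorname{smt}(Y)\ge(1+x)\Sigma(Y)\ge r\operatorname{save}_{\mathcal X}(Y)$. ∎

## 4 Outlook

We have shown that the ratio of the relative greedy algorithm, for large $k$, is strictly smaller than $1+\ln2$ and strictly larger than $\ln4$. Determining its value in $[1.404,1.606]$ remains an open problem.

Proposition 3.5 indicates what a substantially better upper bound would require. Bounding $\operatorname{mst}(\mathcal X)$ separately for each $r$, from stability and $\operatorname{mst}(\emptyset)$ alone, cannot give less than
$$1+\int_{1/2}^1\frac{2\,\mathrm dr}{4r^2-2r+1}=1+\frac\pi{3\sqrt3},$$
and Theorem 1.3 is within $1/800$ of this value. However, the critical instances differ for different values of $r$, whereas the families in one run of the algorithm are nested and belong to a single instance. Our upper bound does not exploit this. Nor does it use that each component picked by the algorithm must have been unattractive in all earlier iterations.

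It would also be interesting to know whether the decrease of the optimum under contraction can improve the analyses of the loss-contracting algorithm [14] or of the relative greedy algorithm for tree augmentation [15].
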